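# A CLT for linear spectral statistics of sample covariance matrices with an arbitrary population spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem (CLT) for linear spectral statistics (LSSs) of a sample covariance matrix in which the dimension and the population covariance matrix are arbitrary. There may be any number of diverging eigenvalues, on any number of scales, with no gap between them and the bulk. The entries need only a finite fourth moment, and the test functions are smooth and may grow. The CLT holds jointly for several LSSs, with explicit mean and covariance and no condition on the population eigenvectors. We also settle a conjecture of Liu, Hu, Bai and Song on whitened LSSs. It is false as stated: for the first two spectral moments and one diverging spike, whitening gives a Gaussian limit if and only if the spike is $o(n)$. It holds, for our test functions, when the correlation matrix is uniformly invertible. As an application, we obtain the laws of the likelihood ratio statistic and Nagao's statistic under general alternatives.

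## 1. Introduction

Let $X$ be a $p\times n$ matrix of i.i.d. standardized entries and let $T$ be a nonrandom $p\times p$ matrix. The columns of $TX$ form a sample with covariance $\Sigma=TT^*$, and $B=n^{-1}TXX^*T^*$ is the sample covariance matrix. Many tests about $\Sigma$ are based on an LSS $\operatorname{tr}f(B)$. Bai and Silverstein (2004) proved that LSSs are asymptotically Gaussian when $p/n$ has a positive limit, $\|\Sigma\|$ is bounded, $f$ is analytic and the entries have Gaussian second and fourth moments. Pan and Zhou (2008) and Zheng, Bai and Yao (2015) replaced the moment condition by conditions on $T$. Najim and Yao (2016) removed it and allowed smooth $f$. Ren, Han, Yang and Chen (2026) treat separable models. All these results keep $\|\Sigma\|$ bounded.

For unbounded $\Sigma$, Yin (2022) studied polynomials of low degree under higher moments, and Yin (2024) relaxed the conditions on $p/n$ and $\|\Sigma\|$ by renormalizing the matrix as a whole. The closest result to ours is that of Liu, Hu, Bai and Song (2023). There $p/n$ has a positive limit, a fixed number of eigenvalues diverge, and the others are bounded. Their joint CLT needs two structural assumptions on $T$ and the moments, and they conjecture that whitening makes these unnecessary. An earlier preprint (Liu et al., 2021) states a version with $o(n)$ spikes under the same structural assumptions.

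These spiked-model results separate the spikes from the bulk. In two common models this cannot be done.

- ***Many factors of unequal strength.*** The number of factors grows with $n$, and their strengths range from the noise level up to order $p$.
- ***Power-law spectra.*** The eigenvalues are $i^{-a}$ with $a>1$, and $p$ may be far larger than $n$. The spectrum then occupies every scale from $n^{-a}$ to $1$. Cheng and Montanari (2024) and Cheng (2026) give deterministic equivalents in this setting, under sub-Gaussian or concentration assumptions.

The contributions of this paper are the following.

1. We prove a joint CLT for arbitrary $p$ and $T$, under a Lindeberg-type condition that compares the test function with its variance (Theorem 3.1).
2. We verify this condition for functions of regular growth, whatever the population (Theorem 3.2). For example, if $|x_{11}|$ is not constant, then $\operatorname{tr}B^k$ is asymptotically normal for every sequence $p=p_n$ and every $T\ne0$.
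3. We disprove the conjecture of Liu et al. (2023), find the exact threshold in the counterexample, and prove a corrected statement (Theorem 3.3 and Remark 3.3).

The proof passes from $\Sigma$ to $B$ by adding one observation at a time. This interpolation is due to Cheng and Montanari (2024), and Cheng (2026) uses a deterministic path, as we do. We carry it to the order of the fluctuations and localize its errors scale by scale. Lemma 5.2 uses the barrier method (Batson, Spielman and Srivastava, 2012; Srivastava and Vershynin, 2013; Chafaï and Tikhomirov, 2018) and the net argument of Litvak et al. (2005).

Section 2 gives the notation and assumptions, and Section 3 the main results. Section 4 contains the application. The proofs are in Section 5.

## 2. Notations and assumptions

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $C,c$ for positive constants that may change between occurrences. Let $A=T^*T$. Its eigenvalues $\rho_1\ge\dots\ge\rho_p$ are those of $\Sigma$. Put $c_n=p/n$. Limits are taken as $n\to\infty$.

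**Assumption 1.** The $x_{ij}$ are i.i.d., real or complex, with a law not depending on $n$, and $\mathbb Ex_{11}=0$, $\mathbb E|x_{11}|^2=1$, $\mathbb E|x_{11}|^4<\infty$. We put $\alpha_x=|\mathbb Ex_{11}^2|^2$ and $\beta_x=\mathbb E|x_{11}|^4-\alpha_x-2$.

**Assumption 2.** The dimension $p=p_n\ge1$ and the nonrandom matrix $T\neq0$ are arbitrary. For a fixed $\delta\in(0,1)$, the numbers $\tau=\tau_n>0$ satisfy
$$\operatorname{tr}\Sigma(\Sigma+\tau I)^{-1}\le(1-\delta)n .$$

**Remark 2.1.** Assumption 2 only chooses a unit of measurement. One can always take $\tau=2\operatorname{tr}\Sigma/n$ and $\delta=1/2$. If $p\le(1-\delta)n$, every $\tau$ is allowed. If $c_n$ is bounded and the spectral distributions of $\Sigma$ are tight, as in Liu et al. (2023), a large constant $\tau$ is allowed.

**Assumption 3.** The test functions are real, belong to $C^K[0,\infty)$ and may depend on $n$. Here $K$ is an absolute constant, fixed in Section 5.

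Let $\underline m(z)$ be the Stieltjes transform of the probability measure $\underline F$ on $[0,\infty)$ determined by
$$z=-1/\underline m+n^{-1}\operatorname{tr}A(I+\underline mA)^{-1}\tag{2.1}$$
(Silverstein and Bai, 1995). Write $\underline F=(1-c_n)\delta_0+c_nF_n$. Thus $F_n$ is the Marčenko–Pastur law of the whole spectrum of $\Sigma$, spikes included. Define
$$Y(f)=\operatorname{tr}f(B)-p\int f\,dF_n,\qquad b(z)=-z\underline m(z),\qquad \Phi(z)=\underline mA(I+\underline mA)^{-1},$$
$$\xi=\tfrac1n\operatorname{tr}\Phi(z_1)\Phi(z_2),\qquad \zeta=\tfrac1n\operatorname{tr}\Phi(z_1)\Phi(z_2)^\top,\qquad \chi=\tfrac1n\sum_a\Phi_{aa}(z_1)\Phi_{aa}(z_2),$$
$$\mathcal M(z)=\tfrac12\log(1-\alpha_x\zeta(z,z))-\tfrac12\beta_x\chi(z,z),$$
$$\mathcal K(z_1,z_2)=-\log(1-\xi)-\log(1-\alpha_x\zeta)+\beta_x\chi,$$
$$\mathcal B(M,M')=\operatorname{tr}MM'+\alpha_x\operatorname{tr}MM'^\top+\beta_x\sum_aM_{aa}M'_{aa}.$$

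Let $h$ be analytic outside a compact subset of $[0,R)$, vanish at infinity, and grow at most like the power $K-3$ of the inverse distance to $[0,R]$. Let $\tilde f'(z)$ be the Taylor polynomial of $f'$ of degree $K-2$ at the point $\max(\Re z,0)$. We set
$$\langle f,h\rangle=-\frac1{2\pi i}\lim_{\eta\downarrow0}\oint_{\operatorname{dist}(z,[0,R])=\eta}\tilde f'(z)h(z)\,dz .$$
The limit exists by Lemma 5.4. For analytic $f$ it is the usual integral $-\frac1{2\pi i}\oint f'h\,dz$. The mean and covariance are
$$\mu(f)=\langle f,\mathcal M\rangle,\qquad \Omega(f,g)=\langle f,\langle g,\mathcal K\rangle\rangle,\qquad \varsigma^2(f)=\Omega(f,f),$$
where $g$ acts on $z_2$ and $f$ on $z_1$.

Finally, we measure $f$ and $\Sigma$ on the scales $2^k\tau$. With $f_\tau(x)=f(\tau x)$, put
$$a_0(f)=\max_{1\le l\le K}\sup_{[0,2]}|f_\tau^{(l)}|,\qquad a_k(f)=\max_{2\le l\le K}\sup_{[2^{k-1},2^{k+1}]}\Big|\Big(x\frac d{dx}\Big)^lf_\tau\Big|\quad(k\ge1),$$
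$$N_k=\sum_i\frac{\rho_i^2}{(\rho_i+2^k\tau)^2},\qquad r_k=\begin{cases}N_k,&k<6,\\ \#\{i:\rho_i>2^{k-6}\tau\},&k\ge6.\end{cases}$$
Note that $N_k\le n$ and $r_k\le CN_k$. We set $N_{-1}=\infty$.

**Condition (L).** Let $s=s_n>0$. The pair $(f,s)$ satisfies (L) if the following holds for $g(x)=f(x)-\kappa_nx$, with some constants $\kappa_n$. For every $\eta>0$ there are integers $\ell=\ell_n\ge-1$ such that $N_\ell\to\infty$ and
$$\limsup\frac1{ns}\sum_{k\le\ell}a_k(g)N_k<\infty,\qquad \limsup\frac1{ns}\sum_{k>\ell}a_k(g)\sqrt{r_kN_k}\le\eta .$$

In words, the nonlinear fluctuations may be of order $s$ on scales that carry many eigenvalues, and must be negligible on the other scales.

## 3. Main results

**Theorem 3.1.** *Under Assumptions 1–3, let $s_l\ge\varsigma(f_l)$, $l=1,\dots,h$, be positive numbers such that each pair $(f_l,s_l)$ satisfies (L). Put*
$$Z_n=\Big(\frac{Y(f_l)-\mu(f_l)}{s_l}\Big)_{l\le h},\qquad C_n=\Big(\frac{\Omega(f_l,f_m)}{s_ls_m}\Big)_{l,m\le h}.$$
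*Then the Lévy–Prokhorov distance between the law of $Z_n$ and $N_h(0,C_n)$ tends to zero. In particular, if $\liminf\lambda_{\min}(C_n)>0$, then $C_n^{-1/2}Z_n\xrightarrow{d}N_h(0,I)$.*

The next theorem verifies (L) without any hypothesis on $\Sigma$.

**Theorem 3.2.** *Under Assumptions 1–3, let $w=w_n:[1,\infty)\to(0,\infty)$ be nondecreasing, with $w(2x)\le Dw(x)$ for a fixed $D$. Suppose that $\sum_{j\le k}a_j(f)\le w(2^k)$ for all $k$, and put*
$$\mathcal V^2=\frac1n\sum_i\frac{\rho_i^2}{(\tau+\rho_i)^2}\,w^2(1+\rho_i/\tau).$$

*(i) The pair $(f,s)$ satisfies (L) whenever $\mathcal V=O(s)$.*

*(ii) Suppose that $|x_{11}|$ is not a.s. constant. Then $\varsigma(f)\ge c\mathcal V$ for large $n$, and hence $(Y(f)-\mu(f))/\varsigma(f)\xrightarrow{d}N(0,1)$, in each of the following cases:*

- *(a) $(\tau+x)f'(x)\ge c\,w(1+x/\tau)$ for all $x\ge0$;*
- *(b) $(\tau+x)f'(x)\ge c\,w(1+x/\tau)-C$ for all $x\geq 0$, and $\liminf\varsigma(f)>0$;*
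- *(c) $f(x)=x^k$ for a fixed integer $k\ge1$, with $\tau=2\operatorname{tr}\Sigma/n$ and $w(x)=C\tau^kx^k$.*

**Remark 3.1.** Let $\tau$ be constant. Case (a) covers $\log(1+x)$ and $(1+x)^a$ for $a>0$. Applied to $f$ or $-f$, case (b) covers all polynomials, $\log^2(1+x)$, $x\log(1+x)$ and all smooth functions of compact support. If $p\le(1-\delta)n$ and $\Sigma\ge cI$, Lemma 5.2 keeps the eigenvalues of $B$ away from zero with probability tending to one. Functions such as $\log x$ may then be smoothed near zero without changing the statistic.

**Remark 3.2.** For $f(x)=x$ we have $\varsigma^2=\mathcal B(A,A)/n$, which is the exact variance. It contains cross terms between distinct spikes. For example, two spikes with eigenvectors $(e_1\pm e_2)/\sqrt2$ contribute $\beta_x\rho_1\rho_2/n$, which is of leading order when $\rho_1=2\rho_2\gg\sqrt n$ and $\beta_x\ne0$. These terms are missing from Theorem 3.1 in the arXiv version of Liu et al. (2023). They vanish under the structural assumptions of their Theorem 3.2.

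Liu et al. (2023, Remark 3.4 of the arXiv version) conjecture that whitened LSSs converge to $N_h(0,I)$ as soon as their approximate correlation matrix is invertible for large $n$.

**Theorem 3.3.** *Under Assumption 1, suppose that $|x_{11}|$ is not a.s. constant and $p/n\to\gamma\in(0,\infty)$. Let $T=\operatorname{diag}(\sqrt\rho,1,\dots,1)$ with $\rho=\rho_n\to\infty$, and let $f_1(x)=x$, $f_2(x)=x^2$.*

*(i) If $\rho=o(n)$, then $\big(\Omega(f_l,f_m)\big)^{-1/2}\big(Y(f_l)-\mu(f_l)\big)_{l\le2}\xrightarrow{d}N_2(0,I)$.*

*(ii) If $\limsup\rho/n>0$, then no nonrandom affine transformation of $(\operatorname{tr}B,\operatorname{tr}B^2)$ converges to $N_2(0,I)$.*

**Remark 3.3.** With real Gaussian entries this model satisfies all the assumptions of Liu et al. (2023). Their covariance matrix is the sum of a positive semidefinite spike part and the bulk covariance of the first two moments. The latter is positive definite, its determinant tending to $8\gamma^3$. So part (ii) disproves the conjecture. Theorems 3.1 and 3.2 give the conjectured conclusion, in terms of $\mu$ and $\Omega$ and without structural assumptions, when the smallest eigenvalue of the correlation matrix is bounded below. Part (i) shows that Theorem 3.1 also reaches beyond this case when it is applied to the whitened functions.

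**Remark 3.4.** Regularity on the scale $\tau$ cannot simply be dropped. Let $p=n$, $\Sigma=n^2I$, and let the entries be standard complex Gaussian. Then $\mathbb P(\lambda_{\min}(B)>t)=e^{-t}$ (Edelman, 1988). For $f$ supported in $[0,1]$, the LSS has an atom of mass at least $e^{-1}$ and is not asymptotically normal.

We do not claim that (L) is necessary in general, and we do not optimize $K$. At infinity we control $K$ derivatives, whereas Liu et al. (2023), with finitely many spikes, need a condition only on $f'$. In this one respect their hypothesis is weaker than ours.

## 4. Application

The likelihood ratio statistic and Nagao's statistic for $H_0:\Sigma=I$ are
$$L=\operatorname{tr}B-\log\det B-p,\qquad W=\operatorname{tr}(B-I)^2 .$$
Liu et al. (2023) found their laws when $\Sigma$ is the identity apart from finitely many diverging spikes. The following results give the laws, and hence the asymptotic powers, under general alternatives.

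**Theorem 4.1.** *Under Assumption 1, let $p\to\infty$ with $p\le(1-\delta)n$, and let $\Sigma$ be any invertible matrix. Then $(L-\mu_L)/\varsigma_L\xrightarrow{d}N(0,1)$, where*
$$\mu_L=\operatorname{tr}\Sigma-\log\det\Sigma+(n-p)\log(1-c_n)-\tfrac12\log(1-\alpha_xc_n)+\tfrac12\beta_xc_n,$$
$$\varsigma_L^2=\tfrac1n\mathcal B(A-I,A-I)-\log(1-c_n)-c_n-\log(1-\alpha_xc_n)-\alpha_xc_n .$$

**Theorem 4.2.** *Under Assumption 1, suppose that $|x_{11}|$ is not a.s. constant and $\liminf\operatorname{tr}\Sigma^2/n>0$. Put $M=A^2+(n^{-1}\operatorname{tr}A-1)A$. Then $(W-\mu_W)/\varsigma_W\xrightarrow{d}N(0,1)$, where*
$$\mu_W=\operatorname{tr}(\Sigma-I)^2+\frac1n\Big[(\operatorname{tr}A)^2+\alpha_x\operatorname{tr}AA^\top+\beta_x\sum_aA_{aa}^2\Big],$$
$$\varsigma_W^2=\frac4n\mathcal B(M,M)+\frac2{n^2}\big[(\operatorname{tr}A^2)^2+\alpha_x^2(\operatorname{tr}AA^\top)^2\big].$$

## 5. Technical proofs

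In Sections 5.1–5.6 we rescale so that $\tau=1$. Inverses are taken on the range of $A$ and extended by zero. Let $x_j$ be the columns of $X$, and let $\mathbb E_j$ be the expectation given $x_1,\dots,x_j$. Let $S_j$ be the compression of $n^{-1}\sum_{i\le j}x_ix_i^*$ to the range of $A$, and let $Q_\lambda=A(A+\lambda)^{-1}$. For $z\notin[0,\infty)$ put
$$\theta=\frac{\operatorname{dist}(z,[0,\infty))}{1+|z|},\qquad N=N(z)=\operatorname{tr}Q_{1+|z|}^2\le n .$$
In estimates involving $z$, both $U\lesssim V$ and $U=O(V)$ mean $|U|\le C\theta^{-C'}V$. Here $C'$ is absolute, and $C$ depends only on $\delta$ and the law of $x_{11}$. Finitely many exponents $C'$ occur, and we fix $K$ so that $K-3$ exceeds them all.

### 5.1. Some primary definitions and lemmas

Write $Z_j(M)=x_j^*Mx_j-\operatorname{tr}M$. Direct expansion gives $\mathbb EZ_j(M)Z_j(M')=\mathcal B(M,M')$. It also shows that the variances of $x_j^*Mx_j$, $x_j^\top Mx_j$ and $x_j^*M\bar x_j$ are at most $C\|M\|_F^2$. Hence $\mathbb E\|Mx_j\|^4\le C\|M\|_F^4$.

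**Lemma 5.1.** *(a) The variables $|Z_1(M)|^2/\mathbb E|Z_1(M)|^2$ are uniformly integrable over all $p$ and $M$.*

*(b) Let $\nu=\operatorname{Var}|x_{11}|^2$. If $M\ge0$, then $\mathcal B(M,M)\ge\min(1,\nu/2)\|M\|_F^2$.*

*Proof.* The diagonal and off-diagonal parts of $Z_1(M)$ are orthogonal, so for (a) we may treat them separately.

The off-diagonal part is $\sum_{a<a'}h_{aa'}$, where $h_{aa'}=M_{aa'}\bar x_{a1}x_{a'1}+M_{a'a}x_{a1}\bar x_{a'1}$. These kernels lie in a fixed space of dimension at most two, so $\|h_{aa'}\|_4\le C\|h_{aa'}\|_2$. Two applications of Burkholder's inequality bound the $L^4$ norm of the sum by a constant times its $L^2$ norm.

In the diagonal part, split $|x_{a1}|^2-1$ into a bounded centered variable and a centered variable of arbitrarily small variance. The first sum has $L^4$ norm at most $C(\sum_a|M_{aa}|^2)^{1/2}$, and the second is relatively small in $L^2$. This proves (a).

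For (b), let $v$ be the variance of the off-diagonal part and $d=\sum_aM_{aa}^2$. Then $\mathcal B(M,M)=v+\nu d$, while $v+(1+\alpha_x)d=\operatorname{tr}M^2+\alpha_x\operatorname{tr}MM^\top\ge\operatorname{tr}M^2$. ∎

**Lemma 5.2.** *Let $n_0=\lfloor(1-\delta/4)n\rfloor$. There is $c_0\in(0,1)$, depending only on $\delta$ and the law of $x_{11}$, such that the event $\mathcal G$ on which*
$$S_n\le11\,(I+A^{-1})\qquad\text{and}\qquad S_{n_0}+A^{-1}\ge c_0(I+A^{-1})\tag{5.1}$$
*has probability tending to one, uniformly in $p$ and $A$.*

*Proof. Upper bound.* Note that $Q_1^{-1}=I+A^{-1}$. Put
$$M_j=\big(11Q_1^{-1}-3(1-j/n)-S_j\big)^{-1},\qquad U_j=(M_{j-1}^{-1}+3/n)^{-1}.$$
Since $M_0\le Q_1/8$, we have $\operatorname{tr}M_0\le n/8$ and $\operatorname{tr}M_0^2\le n$. Kill the process at the first $j$ with $x_j^*U_jx_j>n/2$. Before that time $M_j>0$, and
$$M_{j-1}\ge U_j+\tfrac3nU_j^2,\qquad M_j\le U_j+\tfrac2nU_jx_jx_j^*U_j .$$
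Using $(x_j^*U_j^2x_j)^2\le(x_j^*U_jx_j)(x_j^*U_j^3x_j)$, we obtain
$$\operatorname{tr}M_j\le\operatorname{tr}M_{j-1}+\tfrac2nZ_j(U_j^2),\qquad \operatorname{tr}M_j^2\le\operatorname{tr}U_j^2+\tfrac6nx_j^*U_j^3x_j\le \operatorname{tr}M_{j-1}^2+\tfrac6nZ_j(U_j^3).$$
Thus $\operatorname{tr}M_j^2$, set to zero after killing, is a nonnegative supermartingale. It exceeds $Jn$ with probability at most $1/J$, and we stop if it does.

Up to that time, $\sum_j\frac2nZ_j(U_j^2)$ is a martingale with variance at most $CJ^2n$. So $\operatorname{tr}U_j\le n/4$ throughout, with probability $1-o(1)$. Killing then requires $Z_j(U_j)>n/4$, where $\|U_j\|_F^2\le Jn$. By Lemma 5.1(a), this has probability $o(1/n)$ at each step. Since $J$ is arbitrary, $M_n>0$ with probability tending to one.

*Lower bound.* Let $m=\lfloor(1-\delta/2)n\rfloor$ and fix $u\in(0,1)$. Put $R=(S_m+A^{-1}+u)^{-1}$ and $\phi=n^{-1}\operatorname{tr}R$. Let $R_{(j)}$ be $R$ with $x_j$ removed, and let $q_j=x_j^*R_{(j)}x_j/n$. By operator concavity and $\mathbb ES_m\le I$,
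$$\mathbb E\sum_{j\le m}\frac{q_j}{1+q_j}=\mathbb E\operatorname{tr}RS_m\le\operatorname{tr}Q_1\le(1-\delta)n .$$
We have $\|R_{(j)}\|_F^2\le n/u^2$ and $|\operatorname{tr}R-\operatorname{tr}R_{(j)}|\le1/u$. The Efron–Stein inequality therefore shows that $\phi$ and $q_j$ equal $\mathbb E\phi+o(1)$ in $L^2$. It follows that $\phi\le2/\delta$ with probability tending to one. In that case the span $E$ of the eigenvectors of $S_m+A^{-1}$ with eigenvalue at most $u$ has dimension at most $4un/\delta$.

The matrix $S'=S_{n_0}-S_m$ is independent of $E$. For a fixed unit vector $v$, the Paley–Zygmund and Chernoff inequalities give $\mathbb P(v^*S'v\le c_1)\le e^{-c_1n}$, with $c_1>0$ independent of $u$. By the upper bound, $v^*S'v\le22\|v\|^2$ on $E$. The unit sphere of $E$ has a $\sqrt{c_1}/10$-net with at most $e^{Cun}$ points. For small $u$ we conclude that, with probability tending to one, $v^*S'v\ge c_1\|v\|^2/4$ on $E$.

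Now write a general vector as $v=v_1+v_2$, with $v_1\in E$ and $v_2\perp E$, and let $\Theta=v^*(S_{n_0}+A^{-1})v$. Then $v_2^*(I+A^{-1})v_2\le(1+1/u)\Theta$. Also $c_1\|v_1\|^2/4\le2v^*S'v+2v_2^*S'v_2\le C\Theta$. Since $v^*A^{-1}v\le\Theta$, this proves the lower bound. ∎

Let $\Lambda_z$ be the convex cone generated by $1$ and $-z$. Its opening is at most $\pi-\theta$. If the unit number $\upsilon$ rotates its bisector onto the positive axis, then
$$\Re(\upsilon v)\ge\theta|v|/2\qquad(v\in\Lambda_z).\tag{5.2}$$
Equation (2.1) can be written as $n^{-1}\operatorname{tr}\Phi=1-b$, with $\Phi=bA(bA-z)^{-1}$.

**Lemma 5.3.** *(a) We have $b\in\Lambda_z$, $1\lesssim|b|\le1/\theta$ and $1-n^{-1}\|\Phi\|_F^2\gtrsim1$.*

*(b) The function $\mathcal D(z)=n\int\log(1-x/z)\,d\underline F(x)$ equals $\operatorname{tr}\log(I+\underline mA)+n(b-1-\log b)$.*

*(c) If $\|A\|\le s$ and $\operatorname{tr}A\le2sn$, then $\Phi$ and $\mathcal D$ extend analytically to $|z|>20s$, vanish at infinity, and satisfy $n^{-1}\|\Phi\|_F^2\le1/2$ there.*

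*Proof.* (a) We have $b=\int\frac{-z}{x-z}\,d\underline F$. The integrand lies in $\Lambda_z$ and has modulus at most $1/\theta$. With $\lambda=1+|z|$, (5.2) gives
$$|b|\ge\frac\theta2\int\frac{|z|}{x+\lambda}\,d\underline F\ge\frac{\theta^2}2\,b(-\lambda).$$
Since $0<b(-\lambda)\le1$, we also have $b(-\lambda)\ge1-n^{-1}\operatorname{tr}Q_1\ge\delta$. The imaginary part of (2.1) gives $1-n^{-1}\|\Phi\|_F^2=|\underline m|^2\Im z/\Im\underline m\ge\theta^2|b|^2$.

(b) Both sides vanish at $-\infty$ and have derivative $-n(1-b)/z$.

(c) For $|z|>20s$, the map $b\mapsto1-n^{-1}\operatorname{tr}bA(bA-z)^{-1}$ is a contraction of the disc $|b-1|\le1/2$. Its fixed point is analytic in $z$ and agrees with $b(z)$ near $-\infty$. The claims follow. ∎

The next lemma is a dyadic form of the Helffer–Sjöstrand formula.

**Lemma 5.4.** *There are complex measures $\omega_k$, $k\ge0$, invariant under conjugation, such that $\langle f,h\rangle=\sum_k\int h\,d\omega_k$ and:*

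*(a) $1+|z|\asymp2^k$ on the support of $\omega_k$, and $\int\theta^{-(K-2)}d|\omega_k|\le Ca_k(f)$;*

*(b) if $k\ge1$ and $h$ is analytic in $|z|>s$ for some $s<2^{k-1}$, with $h(\infty)=0$, then $\int h\,d\omega_k=0$.*

*Moreover, for $x\ge0$ we have $\langle f,(x-\cdot)^{-1}\rangle=f'(x)$ and $\langle f,\log(1-x/\cdot)\rangle=f(x)-f(0)$.*

*Proof.* Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi_0=\psi$ and $\psi_k(x)=\psi(x/2^k)-\psi(x/2^{k-1})$. Define $f_k$ by
$$xf_k'(x)=\int_0^x\psi_k(y)\,(yf'(y))'\,dy .$$
Then $f'=\sum_kf_k'$ and $|f_k^{(l)}|\le Ca_k2^{-kl}$ for $1\le l\le K$. Also $f_k'(x)=\gamma_k/x$ for $x\ge2^{k+1}$, with $|\gamma_k|\le Ca_k$, and $f_k'=0$ on $[0,2^{k-1}]$ if $k\ge1$. Put
$$g_k(z)=\psi(|z|/2^{k+1})\tilde f_k'(z)+\big(1-\psi(|z|/2^{k+1})\big)\gamma_k/z,\qquad d\omega_k=\pi^{-1}\bar\partial g_k\,d^2z .$$
By Taylor's formula, $|\bar\partial g_k|\le Ca_k4^{-k}\theta^{K-2}$ and $g_k-\tilde f_k'=O(\theta^{K-1})$ near the positive axis. The function $g_k$ equals $\gamma_k/z$ for $|z|\ge2^{k+2}$, and it vanishes for $|z|\le2^{k-1}$ if $k\ge1$. This gives (a). Stokes' theorem gives $\langle f_k,h\rangle=\int h\,d\omega_k$ and (b). The first of the last two formulas is the Cauchy–Pompeiu formula, and the second is its integral in $x$. ∎

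Put $\mathcal L(z)=\operatorname{tr}\log(I-B/z)$. Then $Y(f)=\langle f,\mathcal L-\mathcal D\rangle$.

Expanding the logarithms in $\mathcal K$ splits the covariance as $\Omega=\Omega_1+\Omega_2$. Let $\Phi[f]=\langle f,\Phi\rangle$ and $V(z)=(n^{-m/2}\Phi(z)^{\otimes m})_{m\ge2}$, and let $V_m$ be the components of $\langle f,V\rangle$. These matrices are Hermitian, and
$$\Omega_1(f)=\frac1n\mathcal B(\Phi[f],\Phi[f]),\qquad \Omega_2(f)=\sum_{m\ge2}\frac1m\big(\operatorname{tr}V_m^2+\alpha_x^m\operatorname{tr}V_mV_m^\top\big).\tag{5.3}$$
Both quadratic forms are nonnegative, and $\Omega_2(f)\le\|\langle f,V\rangle\|^2$ in the Hilbert direct sum. The kernel of $\Omega_2$ is
$$\mathcal K_2=-\log(1-\xi)-\xi-\log(1-\alpha_x\zeta)-\alpha_x\zeta .$$

### 5.2. Adding the observations one at a time

Let $t_j=j/n$. For $t\in[t_{j-1},t_j]$ define
$$H_j(t)=S_{j-1}+(1-t)b-zA^{-1},\qquad G_j(t)=bH_j(t)^{-1},\qquad G_j=G_j(t_j).$$
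Put $\Phi_j=b(S_j+(1-t_j)b-zA^{-1})^{-1}$, so that $\Phi_0=\Phi$ and $\Phi_{j-1}=G_j(t_{j-1})$. Further, let
$$\Psi_j=G_j-\Phi,\qquad e_j=\tfrac1n\operatorname{tr}\Psi_j,\qquad \epsilon_j=\tfrac1nZ_j(G_j),\qquad u_j=e_j+\epsilon_j .$$

Let $n_*=n$ if the lower bound in (5.1) holds, and $n_*=n_0$ otherwise. The event $\{j\le n_*\}$ is determined by $x_1,\dots,x_{j-1}$. All quantities with index $j$ are tacitly multiplied by its indicator.

For $j\le n_*$, either $1-t\ge\delta/4$ or (5.1) applies to $S_{j-1}$. Hence (5.2) gives $\Re(\upsilon H_j(t))\gtrsim Q_\lambda^{-1}$ with $\lambda=1+|z|$. So $G_j(t)=Q_\lambda^{1/2}RQ_\lambda^{1/2}$ with $\|R\|\lesssim1$, and
$$\|G_j(t)\|\lesssim1,\qquad \|G_j(t)\|_F^2\lesssim N,\qquad |e_j|\lesssim1,\qquad \mathbb E_{j-1}|\epsilon_j|^2\lesssim N/n^2 .\tag{5.4}$$

We have $1+u_j=b(1+x_j^*H_j(t_j)^{-1}x_j/n)$. The first factor lies in $\Lambda_z$, and the second in $1+\overline{\Lambda_z}$, where the bar denotes conjugation. Hence $1+u_j$ is at distance $\gtrsim1$ from $(-\infty,0]$. The same holds for $1+e_j$. For such arguments, $\varrho(u)=\log(1+u)-u$ satisfies
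$$|\varrho(u)-\varrho(u')|\lesssim|u-u'|(|u|+|u'|),\qquad |\varrho(u)+u^2/2|\lesssim|u|^2\min(1,|u|).\tag{5.5}$$

Telescoping the determinants gives
$$\mathcal L=\operatorname{tr}\log(I+\underline mA)+\sum_{j=1}^n\Big[\log(1+u_j)-\log b-\int_{t_{j-1}}^{t_j}\operatorname{tr}G_j(t)\,dt\Big].$$
This is clear for $z<0$, and it extends by analyticity. Since $G_j'(t)=G_j(t)^2$, the integral equals $1-b+e_j-\frac1{2n^2}\operatorname{tr}G_j^2+O(N/n^3)$. By Lemma 5.3(b), on $\mathcal G$,
$$\mathcal L-\mathcal D=\sum_j\epsilon_j+\sum_j\Big[\varrho(u_j)+\frac{\operatorname{tr}G_j^2}{2n^2}\Big]+O(N/n^2).\tag{5.6}$$

The resolvent identity and the Sherman–Morrison formula give, for $\Delta_j=\Phi_j-\Phi_{j-1}$,
$$\Delta_j=\frac{G_j^2}n-\frac{G_j\Phi_{j-1}G_j}{n^2}-\frac{G_jx_jx_j^*G_j}{n(1+u_j)},\qquad \Psi_j=\sum_{i<j}\Delta_i+\frac{G_j\Phi_{j-1}}n .\tag{5.7}$$
The last term has trace norm $O(N/n)$.

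**Lemma 5.5.** *(a) $\mathbb E|e_j|^2\lesssim N/n^3$ and $\mathbb E|u_j|^2\lesssim N/n^2$.*

*(b) For every nonrandom projection $P$ of rank $r\ge1$,*
$$\mathbb E\max_j\|\Psi_j\|_F^2\lesssim\frac{N^2}n,\qquad \mathbb E\big(\|P\Psi_j\|_F^2+\|\Psi_jP\|_F^2\big)\lesssim\frac{rN}n,\qquad \mathbb E\sum_a|[\Psi_j]_{aa}|^2\lesssim\frac Nn .$$

*(c) If each $D_i$ depends only on $x_1,\dots,x_{i-1}$, then*
$$\mathbb E\Big|\sum_{i<j}\operatorname{tr}D_i\Delta_i\Big|\lesssim(n^{-1/2}+N/n)\max_i(\mathbb E\|D_i\|_F^2)^{1/2}.$$
*In particular, $\mathbb E|\operatorname{tr}D\Psi_j|\lesssim(n^{-1/2}+N/n)\|D\|_F$ for nonrandom $D$.*

*Proof.* Let $M$ depend only on $x_1,\dots,x_{i-1}$, and put
$$\Xi(M)=\frac{x_i^*Mx_i}{1+u_i}-\frac{\operatorname{tr}M}{1+e_i}.$$
Use $\frac1{1+u_i}=\frac1{1+e_i}-\frac{\epsilon_i}{(1+e_i)(1+u_i)}$, once for the first bound below and twice for the second:
$$(\mathbb E_{i-1}|\Xi|^2)^{1/2}\lesssim\|M\|_F+|\operatorname{tr}M|\frac{\sqrt N}n,\qquad |\mathbb E_{i-1}\Xi|\lesssim\|M\|_F\frac{\sqrt N}n+|\operatorname{tr}M|\frac N{n^2}.\tag{5.8}$$

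(a) Take traces in (5.7) and apply (5.8) with $M=G_i^2$. This gives
$$e_j=\sum_{i<j}\frac{\operatorname{tr}G_i^2}{n^2(1+e_i)}\,e_i+m_j+O(N/n^2),$$
where $m_j$ is a martingale with $\mathbb E\max_j|m_j|^2\lesssim N/n^3$.

To bound the coefficients, let $H=H_i(t_i)$. Then $\Re(\bar\upsilon H^{-1})=(H^{-1})^*\Re(\upsilon H)H^{-1}$, and $\Re(\upsilon H)\ge(1-t_i)\Re(\upsilon b)$. Also $n^{-1}\operatorname{tr}H^{-1}=1/b-1+e_i/b$. Therefore
$$(1-t_i)\,\Re(\upsilon b)\,\frac{\|G_i\|_F^2}{n|b|^2}\le\frac{\Re(\upsilon b)}{|b|^2}-\frac\theta2+\frac{|e_i|}{|b|}.$$
As long as $|e_i|\le\theta|b|/2$, which is at most $1/2$, the $i$th coefficient is thus at most $\frac2n\min\{(1-t_i)^{-1},C\theta^{-C'}\}$ in modulus. These bounds sum to at most $C+2C'\log(1/\theta)$.

Gronwall's inequality now gives $|e_j|\lesssim\max_i|m_i|+N/n^2$, up to and including the first $j$ with $|e_j|>\theta|b|/2$. If there is such a $j$, the right side is $\gtrsim1$, and the bound persists by (5.4). This proves (a).

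(b) By (5.7),
$$\mathbb E_{i-1}\Delta_i=\frac1nG_i\Big(\mathbb E_{i-1}\frac{u_i\,x_ix_i^*}{1+u_i}-\frac{\Phi_{i-1}}n\Big)G_i .$$
Since $\mathbb E|v^*x_i|^4\le C$ for unit vectors $v$, the middle factor has norm $\lesssim(\mathbb E_{i-1}|u_i|^2)^{1/2}+\sqrt N/n$. Hence
$$\mathbb E\|\mathbb E_{i-1}\Delta_i\|_F^2\lesssim N^2/n^4 .\tag{5.9}$$
So $\Psi_j$ differs from the martingale $\sum_{i<j}(\Delta_i-\mathbb E_{i-1}\Delta_i)$ by a term whose Frobenius norm is $O(N/n)$ in $L^2$, also after maximizing over $j$. This is within all three bounds.

For the martingale, we bound the second moments of $n^{-1}G_ix_ix_i^*G_i$ in the three seminorms. By the Cauchy–Schwarz inequality and (5.4), they are $O(N^2/n^2)$, $O(rN/n^2)$ and $O(N/n^2)$. Summing over $i$ and using Doob's inequality proves (b).

(c) The drift is bounded by (5.9). For the martingale part, apply (5.8) to $M=G_iD_iG_i$, for which $\|M\|_F\lesssim\|D_i\|_F$ and $|\operatorname{tr}M|\lesssim\sqrt N\|D_i\|_F$. ∎

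### 5.3. Scales with few eigenvalues

Define the error of the linear approximation by
$$\mathcal E(z)=\mathcal L(z)-\mathcal D(z)-\mathcal M(z)-\frac1n\sum_jZ_j(\Phi(z)).$$
The next lemma shows that, on the scale $2^k$, this error is controlled by the number $r_k$ of population eigenvalues reaching that scale. This is what allows growing test functions without truncating the entries.

**Lemma 5.6.** *For every $k\ge0$,*
$$\mathbb E\Big|\int\mathcal E\,d\omega_k\Big|1_{\mathcal G}+\Big\|\int V\,d\omega_k\Big\|\le Ca_k\frac{\sqrt{r_kN_k}}n .$$

*Proof.* By (5.6), on $\mathcal G$,
$$\mathcal E=\frac1n\sum_jZ_j(\Psi_j)+\sum_j\Big[\varrho(u_j)+\frac{\operatorname{tr}G_j^2}{2n^2}\Big]-\mathcal M+O(N/n^2).\tag{5.10}$$
By Lemmas 5.3 and 5.5, each term is $O(N/n)$ in $L^1$, and $\|V\|\lesssim N/n$. This settles $k<6$.

Let $k\ge6$, $s=2^{k-6}$ and $A'=\min(A,s)$. Primes denote quantities built from $A'$. This matrix satisfies Assumption 2 and inherits (5.1), so Section 5.2 applies to it with the same $n_*$.

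Since $A'\le2sQ_1$, we have $\operatorname{tr}A'\le2sn$, and $\|B'\|\le22s$ on $\mathcal G$. By Lemma 5.3(c), $\mathcal E'$ and $V'$ are analytic in $|z|>22s$ and vanish at infinity. As $22s<2^{k-1}$, their integrals against $\omega_k$ vanish. If $r=r_k=0$, then $A'=A$ and we are done. Otherwise it suffices to prove, on the support of $\omega_k$,
$$\mathbb E|\mathcal E-\mathcal E'|1_{\mathcal G}+\|V-V'\|\lesssim\sqrt{rN}/n .\tag{5.11}$$

Put $D=z(A^{-1}-A'^{-1})$. Then $\|D\|\le C$ and $D=PDP$ for a projection $P$ of rank $r\le CN$. Subtracting the two equations (2.1) gives
$$(b'-b)\big(1-n^{-1}\operatorname{tr}\Phi\Phi'\big)=n^{-1}\operatorname{tr}\Phi\Phi'D .$$
So $|b-b'|\lesssim r/n$ by Lemma 5.3(a). The resolvent identity now gives
$$G_j-G_j'=G_jDG_j'/b'+R_j,\qquad \|R_j\|_F\lesssim r\sqrt N/n,$$
and the same formula holds for $\Phi-\Phi'$. Hence $\|G_j-G_j'\|_F+\|\Phi-\Phi'\|_F\lesssim\sqrt r$. Subtracting the two formulas, we also get
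$$\|\Psi_j-\Psi_j'\|_F\lesssim\|\Psi_jP\|_F+\|P\Psi_j'\|_F+r\sqrt N/n .$$
So $\mathbb E\|\Psi_j-\Psi_j'\|_F^2\lesssim rN/n$ by Lemma 5.5(b).

We compare (5.10) term by term. The first terms differ by a martingale with $L^2$ norm $O(\sqrt{rN}/n)$. Next, $\mathbb E|u_j-u_j'|^2\lesssim r/n^2+N/n^3\lesssim r/n^2$, so (5.5) gives $\mathbb E|\varrho(u_j)-\varrho(u_j')|\lesssim\sqrt{rN}/n^2$. Also $|\operatorname{tr}G_j^2-\operatorname{tr}G_j'^2|\lesssim\sqrt{rN}$ and $|\mathcal M-\mathcal M'|\lesssim\sqrt{rN}/n$.

Finally, let $q=\max(\|\Phi\|_F,\|\Phi'\|_F)/\sqrt n$. Then $q\lesssim\sqrt{N/n}$ and $1-q\gtrsim1$, so
$$\|V-V'\|\le\sum_{m\ge2}mq^{m-1}\|\Phi-\Phi'\|_F/\sqrt n\lesssim\sqrt{rN}/n .$$
This proves (5.11). ∎

### 5.4. Scales with many eigenvalues

Write $N^{(1)}=N(z_1)$ and $N^{(2)}=N(z_2)$.

**Lemma 5.7.** *Fix $\theta_0>0$. As $N,N^{(1)},N^{(2)}\to\infty$, the following hold in $L^1(\mathcal G)$, uniformly over points with $\theta\ge\theta_0$ and over nonrandom Hermitian $M$:*

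*(a) $\mathcal E-n^{-1}\sum_jZ_j(\Psi_j)=o(N/n)$;*

*(b) $n^{-2}\sum_j\mathcal B(\Psi_j(z_1),\Psi_j(z_2))-\mathcal K_2(z_1,z_2)=o(N^{(1)}N^{(2)}/n^2)$;*

*(c) $n^{-2}\sum_j\mathcal B(\Psi_j,M)=o(N/n)\,(\mathcal B(M,M)/n)^{1/2}$.*

*For all points with $N\ge1$, the same bounds hold with $O$ in place of $o$.*

*Proof.* The functional $\mathcal B(\cdot,M)$ has the form $\operatorname{tr}(D\,\cdot)$ with $\|D\|_F\le C\mathcal B(M,M)^{1/2}$, by the Cauchy–Schwarz inequality. So Lemma 5.5(c) gives (c), with the factor $N^{-1}+n^{-1/2}$ in place of $o(1)$. The $O$ bounds in (a) and (b) follow from Lemma 5.5.

(b) Let $\varepsilon$ denote any quantity that is $o(N^{(1)}N^{(2)}/n^2)$ in $L^1$, uniformly in the index. Put
$$\eta_j=\tfrac1n\operatorname{tr}\Psi_j(z_1)\Psi_j(z_2),\qquad \xi_j=\tfrac1n\operatorname{tr}G_j(z_1)G_j(z_2).$$
Replace $\Psi_j$ by $\sum_{i<j}\Delta_i$, at cost $\varepsilon$, and expand the product. The terms in which one increment multiplies earlier increments are bounded by Lemma 5.5(b) and (c). Their size relative to $N^{(1)}N^{(2)}/n^2$ is at most $C(1/N^{(1)}+1/N^{(2)}+n^{-1/2})$. Thus
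$$\eta_j=\frac1n\sum_{i<j}\operatorname{tr}\Delta_i(z_1)\Delta_i(z_2)+\varepsilon .$$

In (5.7), the first two terms of $\Delta_i$ have Frobenius norm $O(\sqrt N/n)$, while the third has norm $O(N/n)$ in $L^2$. Hence
$$\operatorname{tr}\Delta_i(z_1)\Delta_i(z_2)=\frac{\big(x_i^*G_i(z_1)G_i(z_2)x_i\big)\big(x_i^*G_i(z_2)G_i(z_1)x_i\big)}{n^2(1+u_i(z_1))(1+u_i(z_2))}+\varepsilon=\xi_i^2+\varepsilon .$$
In the last step we used that each quadratic form is $n\xi_i+O(\sqrt{N^{(1)}})$ in $L^2$, that $|\xi_i|\lesssim\sqrt{N^{(1)}N^{(2)}}/n$, and that $\mathbb E|u_i|\lesssim n^{-1/2}$.

The difference $\xi_i-\xi-\eta_i$ is linear in $\Psi_i(z_1)$ and $\Psi_i(z_2)$. By Lemma 5.5(c), its product with $\sqrt{N^{(1)}N^{(2)}}/n$ is $\varepsilon$. The function $\eta(t)=t\xi^2/(1-t\xi)$ solves $\eta'=(\xi+\eta)^2$ with $\eta(0)=0$, and $1-|\xi|\gtrsim1$. Comparing the two equations gives
$$\mathbb E|\eta_j-\eta(t_j)|\le\frac{C(\theta_0)}n\sum_{i<j}\mathbb E|\eta_i-\eta(t_i)|+o(N^{(1)}N^{(2)}/n^2).$$
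By Gronwall's inequality, $\eta_j=\eta(t_j)+\varepsilon$.

When the second factor is transposed, the two quadratic forms become $x_i^*G_i(z_1)G_i(z_2)^\top\bar x_i$ and $x_i^\top G_i(z_2)^\top G_i(z_1)x_i$. The product of their conditional means carries the factor $\alpha_x$. The same argument then gives
$$\frac1n\operatorname{tr}\Psi_j(z_1)\Psi_j(z_2)^\top=\frac{t_j\alpha_x\zeta^2}{1-t_j\alpha_x\zeta}+\varepsilon .\tag{5.12}$$
The diagonal term of $n^{-1}\mathcal B(\Psi_j(z_1),\Psi_j(z_2))$ is $O(\sqrt{N^{(1)}N^{(2)}}/n^2)=\varepsilon$, by Lemma 5.5(b). Averaging over $j$ and using $\int_0^1\eta(t)\,dt=-\log(1-\xi)-\xi$ proves (b).

(a) By (5.4) and Lemma 5.1(a), the variables $n^2|\epsilon_j|^2/N$ are uniformly integrable. By (5.5) and Lemma 5.5(a), we may therefore replace $\sum_j\varrho(u_j)$ in (5.10) by $-\frac12\sum_j\epsilon_j^2$, with error $o(N/n)$. By the $L^1$ law of large numbers for uniformly integrable martingale differences, we may then replace $\epsilon_j^2$ by its conditional mean $\mathcal B(G_j,G_j)/n^2$. The terms $\operatorname{tr}G_j^2$ cancel, and the second sum in (5.10) becomes
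$$-\frac1{2n^2}\sum_j\Big[\alpha_x\operatorname{tr}G_jG_j^\top+\beta_x\sum_a[G_j]_{aa}^2\Big]+o(N/n).$$
By (5.12) and Lemma 5.5, $n^{-1}\operatorname{tr}G_jG_j^\top=\zeta/(1-t_j\alpha_x\zeta)+o(N/n)$ and $n^{-1}\sum_a[G_j]_{aa}^2=\chi+o(N/n)$. The Riemann sum equals $\mathcal M+o(N/n)$. ∎

### 5.5. Proof of Theorem 3.1

The entries of $C_n$ are bounded. By subsequences and the Cramér–Wold device, it suffices to consider $f=\sum_ly_lf_l/s_l$ with fixed $y_l$ and $\varsigma^2(f)\to v$, and to show that $Y(f)-\mu(f)\xrightarrow{d}N(0,v)$. We have
$$Y(f)-\mu(f)=\frac1n\sum_jZ_j(\Phi[f])+\langle f,\mathcal E\rangle .$$
Both $\mathcal E$ and $V$ are $O(z^{-2})$ at infinity, so they pair to zero with linear functions. In these pairings we may therefore replace each $f_l$ by its function $g_l$ from (L).

Fix $\eta>0$. Apply Lemma 5.4 to each $y_lg_l/s_l$. Let $\omega$ be the sum over $l$ of the measures with $k\le\ell$, and $\omega^\circ$ the sum of the others, where $\ell$ is given by (L) for $g_l$. By Lemma 5.6,
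$$\mathbb E\Big|\int\mathcal E\,d\omega^\circ\Big|1_{\mathcal G}+\Big\|\int V\,d\omega^\circ\Big\|\le C\eta+o(1).\tag{5.13}$$

On the support of $\omega$ we have $N\to\infty$ uniformly, and $\int\theta^{-(K-2)}(N/n)\,d|\omega|$ is bounded. So the $o$ bounds of Lemma 5.7 can be integrated against $\omega$: the region $\theta<\theta_0$ contributes at most $C\theta_0$, by the $O$ bounds.

Let $M_j=\Phi[f]+\int\Psi_j\,d\omega$, which is Hermitian, and let $d_j=Z_j(M_j)/n$. Lemma 5.7(a) gives
$$Y(f)-\mu(f)=\sum_jd_j+\int\mathcal E\,d\omega^\circ+o_p(1).$$
The $d_j$ are martingale differences with conditional variances $v_j=\mathcal B(M_j,M_j)/n^2$. Since $\Omega_1(f)\le\varsigma^2(f)$ is bounded, Lemma 5.7(b) and (c) give
$$\sum_jv_j=\sigma_n^2+o_p(1),\qquad \sigma_n^2=\Omega_1(f)+\iint\mathcal K_2\,d\omega\,d\omega .$$
By (5.3) and (5.13), $|\sigma_n-\varsigma(f)|\le C\eta+o(1)$.

Lemma 5.5(b) gives $\max_jv_j=O_p(1/n)$. Together with Lemma 5.1(a), this implies $\sum_j\mathbb E_{j-1}d_j^21(|d_j|>t)\to0$ in probability for every $t>0$. By the martingale CLT (Hall and Heyde, 1980, Corollary 3.1), $\sum_jd_j\xrightarrow{d}N(0,\sigma^2)$ along any subsequence on which $\sigma_n\to\sigma$. Consequently, for every real $t$,
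$$\limsup\big|\mathbb Ee^{it(Y(f)-\mu(f))}-e^{-t^2v/2}\big|\le C_t\eta .$$
Letting $\eta\to0$ completes the proof. ∎

### 5.6. Proof of Theorem 3.2

(i) Write $w_k=w(2^k)$, $q_i=\rho_i/(1+\rho_i)$ and $d=\max(1,\log_2D)$. The doubling property gives $r_k/n\le C(\mathcal V/w_k)^2$. It also gives
$$\frac{\rho_i}{\rho_i+2^k}\le q_i\min\Big(1,\frac{1+\rho_i}{2^k}\Big)\le Cq_i\Big(\frac{w(1+\rho_i)}{w_k}\Big)^{1/d}.$$
Since $\sum_iq_i^2\le n$, Hölder's inequality yields $N_k/n\le C(\mathcal V/w_k)^{2/d}$.

Fix a large $J$. Let $\ell$ be the largest $k$ with $w_k\le J\mathcal V$ and $N_k\ge\sqrt n$, or $-1$ if there is none. Then $N_\ell\to\infty$ and $\sum_{k\le\ell}a_kN_k/n\le J\mathcal V$.

The indices $k>\ell$ with $w_k\le J\mathcal V$ have $N_k<\sqrt n$. They contribute at most $CJ\mathcal V/\sqrt n$ to $\sum a_k\sqrt{r_kN_k}/n$. Group the other indices according to $2^mJ\mathcal V<w_k\le2^{m+1}J\mathcal V$. They contribute at most
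$$C\sum_{m\ge0}2^{m+1}J\mathcal V\,(2^mJ)^{-1-1/d}\le CJ^{-1/d}\mathcal V .$$
This proves (L).

(ii) For $\rho\ge0$, the function $\underline m/(1+\rho\underline m)$ preserves the upper half-plane and is analytic outside a compact subset of $[0,\infty)$. By (2.1), it equals $-z^{-1}-(\rho+n^{-1}\operatorname{tr}A)z^{-2}+\cdots$ at infinity. It is therefore the Stieltjes transform of a probability measure $\pi_\rho$ on $[0,\infty)$ with mean $\rho+n^{-1}\operatorname{tr}A$. By Lemma 5.4,
$$\Phi[f]=\varphi(A),\qquad \varphi(\rho)=\rho\int f'\,d\pi_\rho .$$
For $\lambda>0$ we have
$$\int\frac\lambda{x+\lambda}\,d\pi_\rho(x)=\frac{\lambda b(-\lambda)}{\lambda+\rho b(-\lambda)} .$$
Taking $\lambda=1+\rho$ shows that $\pi_\rho[0,4(1+\rho)/\delta]\ge\delta/4$. Taking $\lambda=\delta\rho/16$ shows that $\pi_\rho[0,\delta\rho/16]\le\delta/8$. So $\pi_\rho$ has mass at least $\delta/8$ on a set where $1+x\asymp1+\rho$.

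In case (a) it follows that $\varphi(\rho)\ge c\rho\,w(1+\rho)/(1+\rho)$. In case (c) the same bound follows from Jensen's inequality, because $\pi_\rho$ has mean $\rho+1/2$. In both cases Lemma 5.1(b) gives $\Omega_1(f)\ge c\mathcal V^2$.

In case (b), this argument applies to $f+C\log(1+x)$. Since $\langle\log(1+x),\Phi\rangle=\Phi(-1)$ and $\|\Phi(-1)\|_F^2\le n$, we obtain $\varsigma(f)\ge c\mathcal V-C$. Together with $\liminf\varsigma(f)>0$, this gives $\varsigma(f)\ge c\mathcal V$. ∎

### 5.7. Proof of Theorem 3.3

Let $f=y_1x+y_2x^2$ and $m_1=n^{-1}\operatorname{tr}A$. The expansion $\Phi=-A/z-A(A+m_1)/z^2+\cdots$ gives, for any $A$,
$$\Phi[f]=y_1A+2y_2A(A+m_1),\qquad \mu(f)=\frac{y_2}n\Big(\alpha_x\operatorname{tr}AA^\top+\beta_x\sum_aA_{aa}^2\Big),$$
$$\Omega_2(f)=\frac{2y_2^2}{n^2}\big[(\operatorname{tr}A^2)^2+\alpha_x^2(\operatorname{tr}AA^\top)^2\big].\tag{5.14}$$

(i) By the Cramér–Wold device, it suffices to verify (L) with $s=1$ whenever the coefficients $y_1,y_2$, which may depend on $n$, satisfy $\varsigma(f)=1$. Put $k_1=y_1+2y_2(\rho+m_1)$ and $k_2=y_1+2y_2(1+m_1)$. By (5.14),
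$$1\ge\frac\nu n\big(\rho^2k_1^2+(p-1)k_2^2\big)+cy_2^2 .$$
Hence $|y_2|\le C$, and $|y_2|\rho\le C|k_1-k_2|\le C(1+\sqrt n/\rho)$. The same inequality, for unnormalized $f$, shows that the covariance matrix is invertible.

Take a large constant $\tau$, $g=y_2x^2$ and $\ell=5$. Then $a_k\le C|y_2|4^k$ and $N_\ell\asymp n$. For $k\ge6$ we have $r_k\le1$ and $N_k\le1+Cn4^{-k}$, and $r_k=0$ once $2^k\ge C\rho$. The first sum in (L) is bounded. The second is at most
$$C|y_2|\Big(\frac{\rho^2}n+\frac\rho{\sqrt n}\Big)\le C\Big(1+\frac{\sqrt n}\rho\Big)\Big(\frac\rho n+\frac1{\sqrt n}\Big)\to0 .$$

(ii) Let $y^*$ be the first row of $X$. Write $n^{-1}X^*AX=\rho yy^*/n+R$, where $R$ is independent of $y$. Put $U=\sqrt n(\|y\|^2/n-1)$. Then
$$\operatorname{tr}B^2-2\rho\operatorname{tr}B=\rho^2U^2/n-\rho^2+2\rho\,(y^*Ry/n-\operatorname{tr}R)+\operatorname{tr}R^2 .$$
Here $y^*Ry/n$ is within $O_p(n^{-1/2})$ of a constant. By Theorems 3.1 and 3.2(i), $\operatorname{tr}R^2$ is within $O_p(1)$ of a constant. Thus, up to a nonrandom shift,
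$$\rho^{-1}(\operatorname{tr}B^2-2\rho\operatorname{tr}B)=(\rho/n)U^2-2(\operatorname{tr}R-\mathbb E\operatorname{tr}R)+o_p(1).$$
The variables $U$ and $\operatorname{tr}R-\mathbb E\operatorname{tr}R$ are independent, with limits $N(0,\nu)$ and $N(0,\gamma\nu)$.

Take a subsequence on which $\rho/n\to t\in(0,\infty]$, and divide by $1+\rho/n$. The limit law has a nonzero third cumulant. By the convergence of types theorem, no normalization of this linear combination has a standard normal limit. But if an affine image of $(\operatorname{tr}B,\operatorname{tr}B^2)$ converged to $N_2(0,I)$, every nonzero linear combination would have such a normalization. ∎

### 5.8. Proofs of Theorems 4.1 and 4.2

*Theorem 4.1.* Every $\tau>0$ satisfies Assumption 2. Take $f(x)=x-\log(x+\tau)-1$, and note that $\langle\log(x+\tau),h\rangle=h(-\tau)$.

For fixed $n$, as $\tau\to0$, we have $b(-\tau)\to1-c_n$ and $\Phi(-\tau)\to I$. By Lemma 5.3(b), $p\int f\,dF_n+\mu(f)\to\mu_L$, and by (5.3), $\varsigma(f)\to\varsigma_L\ge c_n/\sqrt2$. On $\mathcal G$ we have $\lambda_{\min}(B)\ge c_0\rho_p-\tau$. We may thus choose $\tau_n=o(\rho_p)$ so small that all these differences, and $L-\operatorname{tr}f(B)$ on $\mathcal G$, are $o(c_n)$.

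For $g(x)=-\log(x+\tau)-1$ we have $a_k(g)\le C2^{-k}$, and $r_k,N_k\le p$. Let $\ell$ be the largest integer with $2^\ell\tau\le\rho_p$. Then $\ell\to\infty$ and $N_\ell\ge p/4\to\infty$. With $s=\varsigma(f)$, the two sums in (L) are at most $C$ and $C2^{-\ell}$. Theorem 3.1 applies. ∎

*Theorem 4.2.* The formulas follow from (5.14) and $p\int x^2dF_n=\operatorname{tr}A^2+(\operatorname{tr}A)^2/n$.

Let $\mathcal V$ belong to $x^2$ as in Theorem 3.2(ii)(c), and put $v=\operatorname{tr}A^2/n$. Since $\Omega_1(x^2)\ge c\mathcal V^2$ and $\Omega_1(x)\le Cv$, we have $\varsigma_W\ge c\mathcal V-C\sqrt v$. Also $\varsigma_W\ge v\ge c\sqrt v$. So $\mathcal V=O(\varsigma_W)$. Theorem 3.2(i) gives (L) with $g(x)=x^2+1$, and Theorem 3.1 applies. ∎
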